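\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\newcommand\La{{\rm La}}
\newcommand\conv{{\rm conv}}
\newcommand\Aut{{\rm Aut}}
\newcommand\eps{\varepsilon}
\newcommand\bd{\bar d}
\newcommand\bu{\bar u}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\forks}{\{\wedge_{a+1},\vee_{b+1}\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the generalized Tur\'an problem for a pair of forks}
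\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each member of a family $\cF\subseteq 2^{[n]}$ properly contains at most $a$ members and is properly contained in at most $b$ members. Gerbner, Methuku, Nagy, Patk\'os and Vizer conjectured the asymptotic maximum of the number of $2$-chains in such a family.

We prove their conjecture, and more. For all fixed positive integers $a$ and $b$:
\begin{itemize}
\item[(i)] The maximum number of $2$-chains is $\left(\frac{ab}{a+b}+o(1)\right)\nchn$.
\item[(ii)] The number of $2$-chains never exceeds $\frac{ab}{a+b}$ times the size of the convex hull of $\cF$. We characterize the cases of equality.
\item[(iii)] In an asymptotically extremal family, almost every member is either minimal with exactly $b$ members above it, or maximal with exactly $a$ members below it.
\item[(iv)] For every tree poset $T$ of height $2$, we determine the maximum number of copies of $T$ asymptotically.
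\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

An \textit{embedding} of a poset $P$ into a family $\cF$ of sets is an injection $f:P\to\cF$ such that $f(p)\subsetneq f(q)$ whenever $p<q$. Its image is a \textit{copy} of $P$. The copy is \textit{induced} if it has no further containments, and $\cF$ is \textit{$P$-free} if it has no copy of $P$, induced or not. We write $P_k$ for the $k$-element chain. The \textit{fork} $\vee_r$ consists of one element lying below $r$ pairwise incomparable elements, and $\wedge_r$ is its dual. A \textit{tree poset} is a poset whose Hasse diagram is a tree.

As usual, $[n]=\{1,\dots,n\}$, and a \textit{full chain} is a chain of $n+1$ subsets of $[n]$. The \textit{convex hull} $\conv(\cF)$ consists of the sets $X$ such that $A\subseteq X\subseteq B$ for some $A,B\in\cF$. Two families are \textit{incomparable} if no member of either is a subset of a member of the other.

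The largest size of a $P$-free subfamily of $2^{[n]}$ is denoted by $\La(n,P)$. For chains it is given by the theorems of Sperner~\cite{S} and Erd\H{o}s~\cite{E}. Forks were the next posets to be considered. Katona and Tarj\'an~\cite{KT} estimated $\La(n,\vee_2)$, and showed that the largest family avoiding both $\wedge_2$ and $\vee_2$ has $2\binom{n-1}{\lfloor (n-1)/2\rfloor}$ members. Thanh~\cite{T} and De Bonis and Katona~\cite{DK} proved that $\La(n,\vee_r)=(1+O(1/n))\nchn$, and the coefficient of $1/n$ was recently found by Zhan, Lu and Zhao~\cite{ZLZ}.

This paper is about families that avoid a fork of each kind. For a family $\cF\subseteq 2^{[n]}$ and an arbitrary set $X\subseteq[n]$, let
\begin{align*}
d(X)=|\{F\in\cF: F\subsetneq X\}|,\qquad u(X)=|\{F\in\cF: F\supsetneq X\}| .
\end{align*}
Throughout, $a$ and $b$ are fixed positive integers. We call $\cF$ \textit{$(a,b)$-bounded} if $d(F)\le a$ and $u(F)\le b$ for all $F\in\cF$. Equivalently, $\cF$ is both $\wedge_{a+1}$-free and $\vee_{b+1}$-free. The number of $2$-chains, or \textit{containments}, in $\cF$ is denoted by $c(\cF)$.

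\subsection{Previous Results}

Gerbner, Keszegh and Patk\'os~\cite{GKP} proposed counting the copies of one poset in families that avoid others. We use the notation of~\cite{BMNP}.

\begin{defn}
For a poset $Q$ and a set $\cP$ of posets, $\La(n,\cP,\#Q)$ is the largest number of copies of $Q$ in a subfamily of $2^{[n]}$ that is $P$-free for every $P\in\cP$.
\end{defn}

Gerbner, Methuku, Nagy, Patk\'os and Vizer~\cite{GMNPV} studied the case $Q=P_2$. They showed that forbidding a tree poset of height $2$ leaves $O\left(\nchn\right)$ containments. The leading constant is known only in special cases. Balogh, Martin, Nagy and Patk\'os~\cite{BMNP} showed that it is $1$, $5/4$ and $2$ when all posets whose Hasse diagram is a path on $4$, $5$ and $6$ vertices, respectively, are forbidden. They also solved the problem exactly for the butterfly, and found the order of magnitude for every complete bipartite poset containing it.

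For a pair of forks, the authors of~\cite{GMNPV} gave a construction and conjectured that it is asymptotically optimal. Their parameters are $k=a+1$ and $l=b+1$.

\begin{conjecture}[Gerbner-Methuku-Nagy-Patk\'os-Vizer~\cite{GMNPV}]\label{conj}
For all $a,b\ge 1$,
\begin{align*}
\La(n,\forks,\#P_2)=\left(\frac{ab}{a+b}+o(1)\right)\nchn .
\end{align*}
\end{conjecture}

They proved the conjecture for some small values of the parameters, and for all values under the additional assumption that the family has no $4$-chain. They also obtained the asymptotics of $\La(n,\forks,\#T)$ for certain tree posets $T$ of height $2$. To our knowledge, the general case has remained open.

For our lower bounds we use the following packing theorem.

\begin{theorem}[Katona-Nagy~\cite{KN}, Dove-Griggs~\cite{DG}]\label{thm:pack}
Let $Q$ be a finite poset, and let $\gamma(Q)$ be the least size of the convex hull of an induced copy of $Q$ in any Boolean lattice. The largest number of pairwise incomparable induced copies of $Q$ in $2^{[n]}$ is $\left(\frac{1}{\gamma(Q)}+o(1)\right)\nchn$.
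\end{theorem}

\subsection{New results}

We prove Conjecture~\ref{conj} in full.

\begin{theorem}\label{thm:main}
For all $a,b\ge 1$,
\begin{align*}
\left(\frac{ab}{a+b}-o(1)\right)\nchn&\le \La(n,\forks,\#P_2)\\
&\le\left(\frac{ab}{a+b}+O\left(\frac1n\right)\right)\nchn .
\end{align*}
\end{theorem}

Behind this asymptotic result is an exact inequality. Call a member $F$ of an $(a,b)$-bounded family \textit{regular} if $(d(F),u(F))$ is $(0,b)$ or $(a,0)$, and \textit{irregular} otherwise.

\begin{theorem}\label{thm:hull}
Every $(a,b)$-bounded family $\cF$ satisfies
\begin{align*}
c(\cF)\le\frac{ab}{a+b}\,|\conv(\cF)| .
\end{align*}
Equality holds if and only if $\cF=\conv(\cF)$ and every member of $\cF$ is regular.
\end{theorem}

\begin{remark}
One cannot replace $|\conv(\cF)|$ by $|\cF|$. Writing $12$ for $\{1,2\}$ and so on, the family $\{1,2,12,123,124\}$ is $(3,3)$-bounded and has $8>\frac32\cdot5$ containments, see Figure~\ref{fig:mirror}. The difficulty in Conjecture~\ref{conj} comes from members such as $12$, which have many members on both sides.
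\end{remark}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[
  mem/.style={circle, fill=black, inner sep=2.6pt},
  mir/.style={circle, draw=black, fill=white, thick, inner sep=2.4pt}]
\node[mem, label=below:$1$] (p) at (-1.6,-1.3) {};
\node[mem, label=below:$2$] (q) at (1.6,-1.3) {};
\node[mem, label=above:$12$] (g) at (0,0) {};
\node[mem, label=above:$123$] (r) at (-1.6,1.3) {};
\node[mem, label=above:$124$] (s) at (1.6,1.3) {};
\node[mir, label=left:$13$] (x1) at (-3.4,0) {};
\node[mir, label=left:$23$] (x2) at (-1.6,0) {};
\node[mir, label=right:$14$] (x3) at (1.6,0) {};
\node[mir, label=right:$24$] (x4) at (3.4,0) {};
\draw[ultra thick] (p)--(g)--(r);
\draw[ultra thick] (q)--(g)--(s);
\draw[dashed] (p)--(x1)--(r);
\draw[dashed] (q)--(x2)--(r);
\draw[dashed] (p)--(x3)--(s);
\draw[dashed] (q)--(x4)--(s);
\end{tikzpicture}
\caption{A $(3,3)$-bounded family (black) and the other four sets of its convex hull (white).}
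\label{fig:mirror}
\end{center}
\end{figure}

Such members cannot be numerous in a nearly extremal family.

\begin{theorem}\label{thm:stab}
There is a constant $C=C(a,b)$ such that the following holds for all $n\geq 1$ and $\delta\ge0$. If $\cF\subseteq2^{[n]}$ is $(a,b)$-bounded and $c(\cF)\ge\left(\frac{ab}{a+b}-\delta\right)\nchn$, then at most $C\left(\delta+\frac1n\right)\nchn$ members of $\cF$ are irregular. In particular, deleting that many members destroys all $3$-chains.
\end{theorem}

Our last result replaces $P_2$ by an arbitrary tree poset $T$ of height $2$. Let $\deg p$ be the degree of $p$ in the Hasse diagram of $T$, let $\Aut(T)$ be the automorphism group of the poset $T$, and let $(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$. Put
\begin{align*}
w(T)=\prod_{p\text{ minimal}}(b-1)_{\deg p-1}\prod_{q\text{ maximal}}(a-1)_{\deg q-1}.
\end{align*}

\begin{theorem}\label{thm:tree}
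For all $a,b\ge1$ and every tree poset $T$ of height $2$,
\begin{align*}
\La(n,\forks,\#T)=\left(\frac{ab}{a+b}\cdot\frac{w(T)}{|\Aut(T)|}+o(1)\right)\nchn .
\end{align*}
\end{theorem}

Our use of the convex hull follows~\cite{BMNP}, where the family is studied through the sets that lie between its members. For paths, that paper charges the containments to the convex hull, and the convex hull to full chains. For complete bipartite posets, it colors every subset of $[n]$, member or not, according to how many members lie above it. We use the first idea, and a coloring that loosely resembles the second. The charging in~\cite{BMNP} relies on a list of all possible components of the comparability graph, and no such list is available here. We replace it by a discharging rule, guided by a coloring that depends on $d$ and $u$.

Theorems~\ref{thm:main},~\ref{thm:hull} and~\ref{thm:stab} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:tree} in Section~\ref{sec:tree}. Section~\ref{sec:open} lists some questions that remain.

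\section{Proofs of Theorems~\ref{thm:main},~\ref{thm:hull} and~\ref{thm:stab}}
\label{sec:upper}

In this section $\cF\subseteq2^{[n]}$ is an $(a,b)$-bounded family, and \textit{member} always means a member of $\cF$. The whole convex hull may be much larger than $\nchn$, so we work with a part of it.

\begin{defn}
If $A\subsetneq G\subsetneq B$ are members, the \textit{mirror} of $G$ in this $3$-chain is the set $X=A\cup(B\setminus G)$. We write $\cF^+$ for the family consisting of all members and all mirrors.
\end{defn}

Thus $X$ is the complement of $G$ in the interval between $A$ and $B$, and
\begin{align*}
A\subsetneq X\subsetneq B,\qquad X\cap G=A,\qquad X\cup G=B,\qquad G=A\cup(B\setminus X).
\end{align*}
These relations have the following consequences.
\begin{enumerate}[label=(M\arabic*)]
\item A member $G$ has exactly $d(G)u(G)$ distinct mirrors, and none of them is comparable with $G$. \label{m1}
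\item A set $X$ is the mirror in at most $d(X)u(X)$ of the $3$-chains, because $A$, $B$ and $X$ determine $G$. \label{m2}
\item We have $\cF^+\subseteq\conv(\cF)$, so $d(X)\le a$ and $u(X)\le b$ for every $X\in\cF^+$. \label{m3}
\end{enumerate}
If $A\subsetneq G$ are members, then $G$ and the $u(G)$ members above it are all counted by $u(A)\le b$. This gives the first of the next two statements, and the second is its dual.
\begin{enumerate}[label=(B\arabic*)]
\item If $A\subsetneq G$ are members, then at most $b-u(G)-1$ members properly contain $A$ and do not contain $G$. \label{b1}
\item If $G\subsetneq B$ are members, then at most $a-d(G)-1$ members are proper subsets of $B$ and are not subsets of $G$. \label{b2}
\end{enumerate}

All three theorems rest on the following lemma.

\begin{lemma}\label{lem:key}
If $\cF$ has $z$ irregular members, then
\begin{align*}
(a+b)\,c(\cF)\le ab\,|\cF^+|-\frac{z}{ab(ab+1)} .
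\end{align*}
\end{lemma}

\begin{proof}
For $X\in\cF^+$ let
\begin{align*}
\varphi(X)=\frac{d(X)}{a}+\frac{u(X)}{b}.
\end{align*}
Give each member $F$ the charge $ab\,\varphi(F)=b\,d(F)+a\,u(F)$, and give the other sets of $\cF^+$ charge $0$. Since $\sum_{F\in\cF}d(F)=\sum_{F\in\cF}u(F)=c(\cF)$, the total charge is $(a+b)c(\cF)$.

Color a set of $\cF^+$ \textit{red} if it is a member with $\varphi>1$, and \textit{blue} otherwise. Every red set sends to each of its mirrors $X$ the amount
\begin{align*}
\begin{cases}
1 & \text{if } X\notin\cF,\\
4(1-\varphi(X)) & \text{if $X$ is a blue member},\\
0 & \text{if $X$ is red}.
\end{cases}
\end{align*}
We show that every set ends with charge at most $ab$, and that many sets end with less if $z$ is large.

\medskip
\noindent\textbf{Blue sets.}
By~\ref{m2} and~\ref{m3}, a set $X\in\cF^+\setminus\cF$ ends with charge at most
\begin{align}\label{eq:hole}
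d(X)u(X)\le ab.
\end{align}
Now let $X$ be a blue member and write $\varphi=\varphi(X)\le1$. The inequality of arithmetic and geometric means gives $d(X)u(X)\le ab\,\varphi^2/4$. By~\ref{m2}, the final charge of $X$ is at most
\begin{align}\label{eq:blue}
ab\,\varphi+ab\,\varphi^2(1-\varphi)=ab-ab(1-\varphi)(1-\varphi^2)\le ab-ab(1-\varphi)^2 .
\end{align}

\medskip
\noindent\textbf{Red sets.}
Fix a red set $G$ and write
\begin{gather*}
d=d(G),\qquad u=u(G),\qquad \bd=a-d,\qquad \bu=b-u,\\
x=d/a,\qquad y=u/b,\qquad \eps=x+y-1>0 .
\end{gather*}
As $x,y\le1$, both $d$ and $u$ are positive. The set $G$ receives nothing, and its initial charge exceeds $ab$ by
\begin{align*}
bd+au-ab=du-\bd\bu .
\end{align*}
We must show that it sends at least this much.

Let $\cM$ be the family of those mirrors of $G$ that are members, and let $m=|\cM|$. By~\ref{m1}, $G$ sends $du-m$ to its other mirrors. So we are done if $m\le\bd\bu$. Assume from now on that
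\begin{align*}
\Delta:=m-\bd\bu>0,\qquad\text{and put}\qquad \sigma=\sum_{X\in\cM}(1-\varphi(X)).
\end{align*}
The amount that $G$ sends to $\cM$ is at least $4\sigma$, because the red sets contribute negative terms to $\sigma$. Hence it is enough to prove that
\begin{align}\label{eq:goal}
4\sigma\ge\Delta .
\end{align}

Each $X\in\cM$ properly contains one of the $d$ members below $G$, and does not contain $G$. So~\ref{b1} gives $m\le d(\bu-1)$, and in the same way~\ref{b2} gives $m\le u(\bd-1)$. Since $m\ge1$, it follows that $\bd,\bu\ge2$. From $\bd\bu<m\le d\bu$ we get $x>1/2$ and
\begin{align*}
\frac{\Delta}{m}\le1-\frac{\bd}{d}=\frac{2x-1}{x}\le4\left(x-\frac12\right).
\end{align*}
Symmetrically, $y>1/2$ and $\Delta/m\le4(y-1/2)$. Averaging the two bounds,
\begin{align}\label{eq:Delta}
\Delta\le2\eps m .
\end{align}

Next we count the pairs $(X,C)$ with $X\in\cM$, $C\in\cF$ and $X\subsetneq C$. Suppose first that $C\supseteq G$. Then $C\ne G$ by~\ref{m1}, so there are at most $u$ choices for $C$. For each of them there are at most $\bd-1$ choices for $X$, by~\ref{b2}. Now suppose that $C\not\supseteq G$. Then $X$ and $C$ are two distinct members that properly contain the member $X\cap G$ and do not contain $G$. By~\ref{b1}, for each $X$ there are at most $\bu-2$ choices for $C$. This proves the first of the following inequalities, and the second is its dual:
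\begin{align*}
\sum_{X\in\cM}u(X)\le u\bd+m(\bu-2),\qquad \sum_{X\in\cM}d(X)\le d\bu+m(\bd-2).
\end{align*}
As $1-\bd/a-\bu/b=\eps$, we obtain
\begin{align*}
\sigma\ge m\left(\eps+\frac2a+\frac2b\right)-x\bu-y\bd .
\end{align*}
Substitute $m=\Delta+\bd\bu$, drop the positive term $\Delta(2/a+2/b)$, and use $\bd/a=1-x$ and $\bu/b=1-y$. The result is
\begin{align}\label{eq:sigma}
\sigma\ge\eps\Delta+\bd\bu\left(\eps-\frac{3x-2}{\bd}-\frac{3y-2}{\bu}\right).
\end{align}

For $1/2<t\le1$ and $k\ge2$ we have $(3t-2)/k\le\max\{0,(3t-2)/2\}$. Therefore
\begin{align*}
\frac{3t-2}{k}\le t-\frac12,\qquad\text{and}\qquad \frac{3t-2}{k}\le\frac12\left(t-\frac12\right)\quad\text{if } t\le\frac34 .
\end{align*}
Recall that $\eps=(x-1/2)+(y-1/2)$. By the first estimate, the bracket in~\eqref{eq:sigma} is nonnegative. So $\sigma\ge\eps\Delta$, which gives~\eqref{eq:goal} if $\eps\ge1/4$. If $\eps<1/4$, then $x,y<3/4$, and by the second estimate the bracket is at least $\eps/2$. In this case $\sigma\ge\eps\Delta+\eps\bd\bu/2\ge\eps m/2$, and~\eqref{eq:goal} follows from~\eqref{eq:Delta}. Thus every red set ends with charge at most $ab$.

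\medskip
\noindent\textbf{Irregular members.}
Call $X\in\cF^+$ \textit{slack} if it is a member with $\varphi(X)<1$, or a non-member with $d(X)u(X)<ab$. Since $ab\,\varphi(X)$ is an integer, \eqref{eq:hole} and~\eqref{eq:blue} show that a slack set ends with charge at most $ab-\frac1{ab}$. It remains to find $z/(ab+1)$ slack sets.

Let $G$ be an irregular member that is not slack. Then $\varphi(G)\ge1$, and irregularity forces $d(G),u(G)\ge1$. Take a minimal member $A\subsetneq G$ and a maximal member $B\supsetneq G$, and let $X$ be the mirror of $G$ in this $3$-chain. The only member containing both $X$ and $G$ is $B$. So~\ref{b1} gives $u(X)\le b-u(G)$. The inequality is strict if $X\in\cF$, because then $X$ itself is among the members counted in~\ref{b1}. Dually, $d(X)\le a-d(G)$, again strictly if $X\in\cF$. Consequently, if $X\notin\cF$ then $d(X)u(X)\le(a-1)(b-1)<ab$, and if $X\in\cF$ then $\varphi(X)<2-\varphi(G)\le1$. In both cases $X$ is slack.

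So every irregular member is slack or has a slack mirror. By~\ref{m2} and~\ref{m3}, a slack set accounts in this way for at most $ab+1$ irregular members. Summing the final charges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The inequality follows from Lemma~\ref{lem:key} and~\ref{m3}. If equality holds, then $z=0$ and $\cF^+=\conv(\cF)$. A regular member is not the middle set of a $3$-chain, so there are no mirrors and $\cF^+=\cF$. Conversely, if every member is regular, then
\begin{align*}
(a+b)c(\cF)=\sum_{F\in\cF}\big(b\,d(F)+a\,u(F)\big)=ab\,|\cF| ,
\end{align*}
which gives equality when $\cF=\conv(\cF)$.
\end{proof}

We now pass from $\cF^+$ to full chains. The point is that $\cF^+$ still avoids a fork of bounded size. After that observation one could quote~\cite{T} or~\cite{DK}, but we include the standard chain count.

\begin{lemma}\label{lem:size}
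Let $r=b\left(1+\binom a2\right)$. Then $|\cF^+|\le\left(1+\frac{3r}{n}\right)\nchn+1.9^n$.
\end{lemma}

\begin{proof}
Let $X\in\cF^+$. By~\ref{m3}, at most $b$ members properly contain $X$. If a mirror $Y\supsetneq X$ comes from the $3$-chain $A\subsetneq G\subsetneq B$, then $B$ is one of these members, and given $B$ there are at most $\binom a2$ choices for $A$ and $G$. Hence $X$ has at most $r$ proper supersets in $\cF^+$.

By the entropy bound, at most $(3/2^{2/3})^n<1.9^n$ subsets of $[n]$ have more than $2n/3$ elements. Let $\cH$ consist of the sets in $\cF^+$ with at most $2n/3$ elements. Choose a full chain uniformly at random, and condition on $X$ being the smallest set of $\cH$ on it. The part of the chain above $X$ is still uniform, so it contains a given $Y\in\cH$ with $Y\supsetneq X$ with probability
\begin{align*}
\binom{n-|X|}{|Y|-|X|}^{-1}\le\frac1{n-|X|}\le\frac3n .
\end{align*}
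Thus the expected number of sets of $\cH$ on the chain is at most $1+3r/n$. Every set lies on the chain with probability at least $1/\nchn$, so $|\cH|\le(1+3r/n)\nchn$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:stab}]
By Lemmas~\ref{lem:key} and~\ref{lem:size}, an $(a,b)$-bounded family $\cF\subseteq2^{[n]}$ with $z$ irregular members satisfies
\begin{align*}
c(\cF)+\frac{z}{ab(ab+1)(a+b)}\le\left(\frac{ab}{a+b}+O\left(\frac1n\right)\right)\nchn ,
\end{align*}
where the implied constant depends only on $a$ and $b$. This proves the upper bound in Theorem~\ref{thm:main}. It also proves Theorem~\ref{thm:stab}, as the middle set of every $3$-chain is irregular.

The lower bound in Theorem~\ref{thm:main} is due to~\cite{GMNPV}. For completeness, here is a derivation. Let $\cG$ consist of the subsets of $[a+b-1]$ of size $a-1$ or $a$. This family is $(a,b)$-bounded and equal to its convex hull, and all its members are regular. So $c(\cG)=\frac{ab}{a+b}|\cG|$. By Theorem~\ref{thm:pack}, $2^{[n]}$ contains at least $(1-o(1))\nchn/|\cG|$ pairwise incomparable induced copies of $\cG$. Their union is $(a,b)$-bounded and has the required number of containments.
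\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}
\label{sec:tree}

The upper bound follows quickly from Theorem~\ref{thm:main}. The family $\cG$ used above does not give a matching lower bound for all trees, because its comparability graph has $6$-cycles when $a,b\ge2$. We first construct a substitute that looks like a tree around almost every set.

\begin{defn}
The \textit{comparability graph} of a family has the members as vertices and the containments as edges. A member is \textit{$t$-good} if the vertices within distance $t$ of it induce a tree.
\end{defn}

\begin{lemma}\label{lem:gadget}
For every $t\ge1$ and $\delta>0$ there is a nonempty family $\cG$, lying on two consecutive levels of a Boolean lattice, with the following properties. Each set on the lower level has exactly $b$ proper supersets in $\cG$, each set on the upper level has exactly $a$ proper subsets in $\cG$, and at least a $1-\delta$ fraction of the sets on the lower level are $t$-good.
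\end{lemma}

\begin{proof}
Let $s$ be a large integer, and let $I$ be the union of disjoint sets $I_1,\dots,I_b$ of size $s$. A \textit{point} is an element of $[a]^I$. A \textit{line} is specified by a \textit{direction} $i\in I$ and by values for all the other coordinates, and it contains the $a$ points having these values. We represent points and lines by subsets of $\Omega=I\times[a]$. The point $x$ is represented by
\begin{align*}
S_x=\Omega\setminus\{(i,x_i):i\in I\},
\end{align*}
and the line through $x$ in direction $i$ by $S_x\cup\{(i,x_i)\}$. These sets lie on two consecutive levels, and containment between them is the same as incidence.

For each $j\in[b]$ and each $v\in[a]^{I\setminus I_j}$, choose $\pi_j(v)\in I_j$ uniformly at random, all choices being independent. For a point $y$, let $y^{(j)}$ be its restriction to $I\setminus I_j$, and let $L_j(y)$ be the line through $y$ in direction $\pi_j(y^{(j)})$. We say that this line has \textit{type} $j$. All points $y'$ of $L_j(y)$ agree with $y$ outside $I_j$, so $L_j(y')=L_j(y)$. Hence every point lies on exactly one line of each type. Let $\cG$ consist of all points and all lines $L_j(y)$. It has the required degrees.

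Fix a point $x$ and explore the comparability graph from $x$ in breadth-first order. To process a point $y$, reveal one by one the lines $L_j(y)$, omitting the type of the line through which $y$ was reached. The other points of these lines are the children of $y$. Stop after processing $t+1$ generations. The number of lines revealed is at most some $K=K(a,b,t)$.

Call the exploration \textit{clean} as long as the revealed lines have distinct directions. In a clean exploration, if $y$ was reached through a line of direction $i$, then the only points found so far whose $i$th coordinate equals $y_i$ are $y$ and its descendants. In particular, no point is found twice. So if the exploration stays clean to the end, then $x$ is $t$-good.

Suppose that the exploration is clean and we are about to reveal $L_j(y)$. We claim that $\pi_j(y^{(j)})$ has not been examined yet. This is clear if $y=x$. Otherwise $y$ was reached through a line of some direction $i\notin I_j$. A point $y'$ processed before $y$ is not a descendant of $y$, so $y'_i\ne y_i$, and therefore $y'$ and $y$ have different restrictions to $I\setminus I_j$. This proves the claim. The direction of $L_j(y)$ is thus uniform in $I_j$ given the past, and it repeats an earlier direction with probability at most $K/s$.

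It follows that $x$ is $t$-good with probability at least $1-K^2/s$. For $s\ge K^2/\delta$, some outcome has at least a $1-\delta$ fraction of $t$-good points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $t=|T|$ and fix an edge $p_0<q_0$ of the Hasse diagram of $T$.

For the upper bound, let $\cF$ be $(a,b)$-bounded. We build an embedding of $T$ into $\cF$ by first choosing the images of $p_0$ and $q_0$, in one of $c(\cF)$ ways, and then working outwards. When we come to an element, it and exactly one of its neighbors have been embedded, and we embed its remaining neighbors. For a minimal element $p$ this can be done in at most $(b-1)_{\deg p-1}$ ways, and for a maximal element $q$ in at most $(a-1)_{\deg q-1}$ ways. So there are at most $c(\cF)w(T)$ embeddings. Each copy of $T$ is the image of at least $|\Aut(T)|$ of them, and Theorem~\ref{thm:main} gives the upper bound.

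For the lower bound, fix $\delta>0$ and take $\cG$ from Lemma~\ref{lem:gadget}. It is equal to its convex hull and all its members are regular, so $c(\cG)=\frac{ab}{a+b}|\cG|$. Its lower level has $c(\cG)/b$ sets. Let $S$ be a $t$-good set on that level, and run the procedure above with $p_0$ mapped to $S$. There are $b$ choices for the image of $q_0$. The procedure stays inside a tree, so different branches never meet, and it produces exactly $b\,w(T)$ embeddings. The image of each one spans exactly $t-1$ containments. It is therefore an induced copy, and is the image of exactly $|\Aut(T)|$ embeddings. Hence the number of copies of $T$ in $\cG$ is at least
\begin{align*}
(1-\delta)\,\frac{c(\cG)\,w(T)}{|\Aut(T)|}=(1-\delta)\,\frac{ab}{a+b}\cdot\frac{w(T)}{|\Aut(T)|}\,|\cG| .
\end{align*}
By Theorem~\ref{thm:pack}, $2^{[n]}$ contains at least $(1-o(1))\nchn/|\cG|$ pairwise incomparable induced copies of $\cG$, and their union is $(a,b)$-bounded. We let $n\to\infty$ and then $\delta\to0$.
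\end{proof}

\section{Open problems}
\label{sec:open}

Theorem~\ref{thm:main} determines only the leading term. For $a=b=1$ the containments are pairwise disjoint, and the theorem of Katona and Tarj\'an~\cite{KT} gives the exact value $\binom{n-1}{\lfloor(n-1)/2\rfloor}$. In general, our upper bound has relative error $O(1/n)$, but we have not matched this from below.

\begin{problem}
Is $\La(n,\forks,\#P_2)=\left(\frac{ab}{a+b}+O\left(\frac1n\right)\right)\nchn$ for all $a$ and $b$?
\end{problem}

By Theorem~\ref{thm:stab}, the families with the most $2$-chains have very few $3$-chains. Counting longer chains therefore calls for different constructions.

\begin{problem}
Determine $\La(n,\forks,\#P_k)$ asymptotically for $3\le k\le\min\{a,b\}+1$.
\end{problem}

Finally, the answer changes if only induced forks are forbidden. A $3$-chain can have a convex hull of size $4$. So Theorem~\ref{thm:pack} yields a family with no induced $\wedge_2$ or $\vee_2$ and with $\left(\frac34+o(1)\right)\nchn$ containments, whereas the constant in Theorem~\ref{thm:main} for $a=b=1$ is $\frac12$.

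\begin{problem}
Find the asymptotic maximum of $c(\cF)$ over the families $\cF\subseteq2^{[n]}$ that have no induced copy of $\wedge_{a+1}$ or $\vee_{b+1}$.
\end{problem}

\end{document}
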